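\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{exas}[thm]{Examples}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Complements of cubic hypersurfaces]{Complements of cubic hypersurfaces,\\ their sprays and zero-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
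S.-Y.~Xie proved in [\emph{Elliptic complements of cubic hypersurfaces}, arXiv:2608.02413 (2026)] that the complement of a smooth cubic hypersurface in $\PP^n$ is holomorphically elliptic, and asked whether it is algebraically elliptic for $n\ge 3$. We answer this question in the negative. The complement of a very general cubic threefold in $\PP^4$ carries no nontrivial algebraic spray, and neither does its universal cover. More generally, if the complement of an irreducible hypersurface $D\subset\PP^n$ carries an $N$-valued spray, then the torsion order of $D$ divides $N$. As an application we obtain a cancellation theorem for the complements of very general cubic threefolds.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\CC$. Varieties are reduced and irreducible, and sprays are algebraic unless we call them holomorphic. For a variety $Z$ and a field $L\supset\CC$ we write $Z(L)$ for the set of $L$-points and $Z_L$ for the base change. The generic point of $Z$ is regarded as an element of $Z(\CC(Z))$. A property holds for a \emph{very general} member of a family if it holds off a countable union of proper closed subsets of the base.

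\subsection{Sprays and ellipticity}
A \emph{spray} on a smooth variety $V$ consists of a vector bundle $p\colon E\to V$ and a morphism $s\colon E\to V$ with $s(0_x)=x$ for all $x\in V$. We call it \emph{trivial} if $s=p$. It is \emph{dominating} if $s|_{E_x}$ is a submersion at $0_x$ for every $x$. Following Gromov \cite{Gro89}, $V$ is called \emph{algebraically elliptic} if it has a dominating spray. The same definition with holomorphic bundles and maps gives \emph{holomorphic ellipticity}, which implies the Oka property; see \cite{For17}.

The orbits $s(E_x)$ of a nontrivial spray provide a polynomial curve through a general point $x\in V$ which depends rationally on $x$. It will be useful to allow an algebraic dependence as well.

\begin{defi}\label{def:multi}
An \emph{$N$-valued spray} on a variety $V$ is a triple $(B,\beta,h)$, where $B$ is a variety, $\beta\colon B\to V$ is a dominant generically finite morphism of degree $N$, and $h\colon B\times\A^1\to V$ is a morphism such that
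\[
h(b,0)=\beta(b)\ \text{ for all } b\in B
\qquad\text{and}\qquad h\neq\beta\circ\pr_B .
\]
\end{defi}

A nontrivial spray gives a $1$-valued spray, see Lemma \ref{lem:sources}.

\subsection{Complements of cubic hypersurfaces}
Smooth projective rational varieties are algebraically elliptic by a theorem of Banecki \cite{Ban24}. So are smooth cubic hypersurfaces of dimension at least two, by a theorem of Kaliman and Zaidenberg \cite{KZ25}. As for the complements, Xie \cite[Theorem 1.1]{Xie26} showed that $\PP^n\setminus D$ is holomorphically elliptic for every smooth cubic $D$ and every $n\ge2$. The sprays in that proof are transcendental. For $n=2$ there is no dominating algebraic spray, and the following was left open.

\begin{ques}[{\cite[Question 2]{Xie26}}]\label{q:Xie}
For $n\ge3$, is the complement of a smooth cubic hypersurface in $\PP^n$ algebraically elliptic?
\end{ques}

These complements are rational affine varieties covered by affine lines, see Examples \ref{exas}.1. So neither irrationality nor the logarithmic Kodaira dimension gives an obstruction. The closest negative result is due to Cheltsov, Dubouloz and Park \cite{CDP18}: the complement of a smooth cubic surface has no nontrivial $\Ga$-action. This excludes only those sprays that come from group actions.

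\subsection{Zero-cycles and the torsion order}
Let $Z$ be a projective variety with function field $L$. We call a class in $\CH_0(Z_L)$ \emph{constant} if it comes from $\CH_0(Z)$. The \emph{torsion order} $\tau(Z)$ is the order, possibly infinite, of the generic point of $Z$ in the quotient of $\CH_0(Z_L)$ by the constant classes; cf.\ \cite{CL17}. For smooth $Z$, the equality $\tau(Z)=1$ means that $Z$ has a Chow-theoretic decomposition of the diagonal.

We also use Manin's \emph{$R$-equivalence} on $Z(L)$, where $L\supset\CC$ is any field. This is the equivalence relation generated by $f(0)\sim f(\infty)$ for all morphisms $f\colon\PP^1_L\to Z_L$. Points that are $R$-equivalent have the same class in $\CH_0(Z_L)$.

The following results of Voisin and of Engel, de Gaay Fortman and Schreieder are our main external input.

\begin{thm}\label{thm:input}
Let $D\subset\PP^4$ be a smooth cubic threefold with intermediate Jacobian $(J,\theta)$.
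\begin{enumerate}
\item[{\rm (a)}] {\rm \cite{Voi17}} One has $\tau(D)\in\{1,2\}$. Moreover, $\tau(D)=1$ if and only if the minimal class $\theta^4/4!$ is the class of an algebraic $1$-cycle on $J$.
\item[{\rm (b)}] {\rm \cite{EGFS25}} If $D$ is very general, then the minimal class is not algebraic, and so $\tau(D)=2$.
\end{enumerate}
\end{thm}

\subsection{Main results}
Our first theorem answers Question \ref{q:Xie} in the negative.

\begin{thm}[see Theorem \ref{thm:cubic}]\label{mthm1}
Let $D=\{F=0\}\subset\PP^4$ be a very general cubic threefold. Then every spray on $\PP^4\setminus D$ is trivial. In particular, $\PP^4\setminus D$ is not algebraically elliptic. The same holds for the affine cubic fourfold $\{F=1\}\subset\A^5$.
\end{thm}

We deduce it from a divisibility statement which is valid in every degree and dimension and allows arbitrary singularities.

\begin{thm}[see Theorem \ref{thm:torsion}]\label{mthm2}
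Let $F$ be an irreducible form of degree $d$ in $x_0,\dots,x_n$, where $n\ge2$. Put
\[
D=\{F=0\}\subset\PP^n\qquad\text{and}\qquad X=\{F(x)=w^d\}\subset\PP^{n+1}.
\]
If $\PP^n\setminus D$ carries an $N$-valued spray, then $\tau(D)$ and $\tau(X)$ divide $N$.
\end{thm}

The idea is to complete a spray orbit to a rational curve in $\PP^n$. This curve meets $D$ at a single point, its \emph{end}. The ends form a zero-cycle on $D$ which depends rationally on a point of $\PP^n$, so its class is constant. We then move the initial point of the orbit to the generic point of $D$. Since $D$ is nef, the limit curve contains a chain of rational curves \emph{inside $D$} which joins this point to the limit of the end.

\begin{cor}[see Theorem \ref{thm:cubic} and Corollary \ref{cor:cancel}]\label{mcor}
Let $W$ be either of the two fourfolds in Theorem \ref{mthm1}. Then every dominant morphism $T\times\A^1\to W$ with $\dim T=3$ has even degree. If $W\times\A^m\cong W'\times\A^m$ for a variety $W'$ and some $m$, then $W\cong W'$.
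\end{cor}

\begin{rems}
1. The counterexamples to Question \ref{q:Xie} obtained here have $n=4$. We do not decide the cases $n=3$ and $n\ge5$, nor the case of a cubic threefold whose minimal class is algebraic. In these cases Theorem \ref{mthm2} gives a necessary condition: both $D$ and the cyclic cubic $n$-fold $X$ must have a decomposition of the diagonal.

2. In Theorem \ref{mthm1} both $\PP^4$ and $D$ are algebraically elliptic, and $\PP^4\setminus D$ is holomorphically elliptic. Nevertheless, $\PP^4\setminus D$ has no nontrivial algebraic spray, even one defined only over a nonempty Zariski open subset.
\end{rems}

\section{The end of an orbit}

In this section and the next one we keep the notation $F,d,D,X$ of Theorem \ref{mthm2}, and we let $V=\PP^n\setminus D$. We begin with three sources of multivalued sprays.

\begin{lem}\label{lem:sources}
Let $W$ be a smooth variety.
\begin{enumerate}
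\item[{\rm (i)}] If $W$ has a nontrivial spray, then it has a $1$-valued spray.
\item[{\rm (ii)}] If $T$ is a variety and $g\colon T\times\A^1\to W$ is a dominant generically finite morphism of degree $N$, then $W$ has an $N$-valued spray.
\item[{\rm (iii)}] Let $\pi\colon W\to W'$ be a finite surjective morphism of degree $m$. If $W$ has an $N$-valued spray, then $W'$ has an $mN$-valued spray.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $(E,p,s)$ be a nontrivial spray. Choose a nonempty open set $B\subset W$ with $E|_B\cong B\times\A^r$. Since $E|_B$ is dense in $E$, there is a point $(b_0,e)\in B\times\A^r$ with $s(b_0,e)\ne b_0$. Take the inclusion for $\beta$ and put $h(b,t)=s(b,te)$.

(ii) Take $B=T\times\A^1$, $\beta=g$ and $h((y,a),t)=g(y,a+t)$. Being generically finite, $g$ is not constant on a general line $\{y\}\times\A^1$.

(iii) Compose $\beta$ and $h$ with $\pi$. A finite morphism does not contract any curve, so $\pi\circ h\neq\pi\circ\beta\circ\pr_B$.
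\end{proof}

\begin{lem}\label{lem:end}
Let $L\supset\CC$ be a field and $\gamma\colon\A^1_L\to V_L$ be a nonconstant morphism. Then $\gamma(t)=[x(t)]$, where $x(t)\in L[t]^{n+1}$ has degree $e\ge1$ and $F(x(t))$ is a nonzero constant. The extension $\bar\gamma\colon\PP^1_L\to\PP^n_L$ of $\gamma$ satisfies
\[
\bar\gamma^*D=de\cdot[\infty].
\]
In particular, $\bar\gamma(\infty)\in D(L)$.
\end{lem}

\begin{proof}
Write $\gamma=[x(t)]$ with coprime polynomials $x_0(t),\dots,x_n(t)$. Their maximal degree $e$ is positive because $\gamma$ is nonconstant. The polynomial $F(x(t))$ has no root in an algebraic closure of $L$, hence it is a nonzero constant. The divisor $\bar\gamma^*D$ has degree $de$ and is supported at $\infty$.
\end{proof}

\begin{defi}
We call $\gamma(0)\in V(L)$ the \emph{initial point} of $\gamma$ and $\bar\gamma(\infty)\in D(L)$ its \emph{end}. The end is represented by the leading coefficient of $x(t)$.
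\end{defi}

For the rest of this section $A$ is a discrete valuation ring essentially of finite type over $\CC$, with fraction field $L$ and residue field $\lambda$. If $Z$ is a projective variety, then every point of $Z(L)$ extends uniquely to an $A$-point. The restriction of the latter to $\Spec\lambda$ is the \emph{specialization} of the given point.

The next lemma is the standard tool for specializing $R$-equivalence; cf.\ \cite{Kol04}. Since $\lambda$ is not algebraically closed and we need the precise shape of the chain, we give the proof.

\begin{lem}\label{lem:chain}
Let $S\to\PP^1_A$ be a composition of blowups of closed points, and let $S_0$ be the special fiber of $S\to\Spec A$. Let $\Sigma_0,\Sigma_\infty\subset S$ be the proper transforms of the sections $0$ and $\infty$, and let $p_0,p_\infty$ be their closed points. Then:
\begin{enumerate}
\item[{\rm (i)}] the dual graph of $S_0$ is a tree, and each of $p_0,p_\infty$ lies on exactly one component of $S_0$;
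\item[{\rm (ii)}] if $C_1,\dots,C_l$ is the path in this tree with $p_0\in C_1$ and $p_\infty\in C_l$, then $C_j\cong\PP^1_\lambda$ for all $j$, and the points
\begin{equation}\label{eq:marked}
p_0,\quad C_1\cap C_2,\quad\dots,\quad C_{l-1}\cap C_l,\quad p_\infty
\end{equation}
have residue field $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
We argue by induction on the number of blowups, adding to the claim that $(S_0)_{\rm red}+\Sigma_0+\Sigma_\infty$ has simple normal crossings. For $S=\PP^1_A$ everything is clear.

Blow up a closed point $q\in S_0$. The exceptional curve is a projective line over the residue field $\lambda(q)$. It meets the proper transform of each branch through $q$ transversally at one $\lambda(q)$-point, and these points are distinct. The old components do not change up to isomorphism. The dual graph of the special fiber either acquires a leaf or has one edge subdivided, so it remains a tree.

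If $q$ is one of the points \eqref{eq:marked}, then $\lambda(q)=\lambda$, and the exceptional curve is inserted into the path. Otherwise the new path is the proper transform of the old one. In both cases (ii) is preserved.
\end{proof}

Given a morphism $f\colon\PP^1_L\to Z$ to a projective variety, one can choose $S$ as in Lemma \ref{lem:chain} so that $f$ extends to a morphism $g\colon S\to Z$; see \cite[Theorem 9.2.7]{Liu02}. Then $g(p_0)$ and $g(p_\infty)$ are the specializations of $f(0)$ and $f(\infty)$. They are joined by the chain of maps $g|_{C_j}$, which proves the following.

\begin{cor}\label{cor:spec}
Specialization $Z(L)\to Z(\lambda)$ preserves $R$-equivalence.
\end{cor}

For $Z=\PP^n$ this corollary is empty. The point of the next proposition is that for an orbit in $V$ the whole chain is mapped into $D$.

\begin{prop}\label{prop:key}
Let $\gamma\colon\A^1_L\to V_L$ be a nonconstant morphism. Let $a\in\PP^n(\lambda)$ and $b\in D(\lambda)$ be the specializations of its initial point and of its end, respectively. If $a\in D(\lambda)$, then $a$ and $b$ are $R$-equivalent in $D(\lambda)$.
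\end{prop}

\begin{proof}
Extend $\bar\gamma$ to a morphism $g\colon S\to\PP^n$ with $S$ as in Lemma \ref{lem:chain}. By Lemma \ref{lem:end},
\[
g^*D=de\,\Sigma_\infty+G,
\]
where $G$ is an effective divisor supported on $S_0$. Since $g(p_0)=a$ lies on $D$ and $p_0\notin\Sigma_\infty$, we have $p_0\in\Supp G$. Hence $C_1\subset\Supp G$. Write $G=G'+G''$, where $\Supp G'$ is the connected component of $\Supp G$ containing $C_1$, and $\Supp G''$ is disjoint from it.

We claim that $p_\infty\in\Supp G'$. Suppose not. Then $G'$ is disjoint from both $\Sigma_\infty$ and $G''$. As $\cO_{\PP^n}(D)$ is globally generated, every component $C$ of $G'$ satisfies
\[
G'\cdot C=g^*D\cdot C=\deg_\lambda\big(g^*\cO_{\PP^n}(D)|_C\big)\ge0 .
\]
It follows that $G'\cdot G'\ge0$. The fiber $S_0$ is connected. By Zariski's lemma \cite[Theorem 9.1.23]{Liu02}, the intersection form on its components is negative semidefinite, and only the multiples of $S_0$ are isotropic. Since $G'\neq0$, we get $\Supp G'=\Supp S_0\ni p_\infty$. This contradiction proves the claim.

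Thus the components of $G'$ span a connected subgraph of a tree, and this subgraph contains $C_1$ and $C_l$. Therefore it contains all of $C_1,\dots,C_l$. These curves are reduced and lie in the support of $g^*D$, so each $g|_{C_j}$ factors through $D$. By Lemma \ref{lem:chain}(ii) we obtain a chain of morphisms $\PP^1_\lambda\to D_\lambda$, linked at $\lambda$-points, which joins $a$ to $b$.
\end{proof}

\section{Complements of hypersurfaces}

\subsection{Sprays and the torsion order}
We let $K=\CC(\PP^n)$ and $\kappa=\CC(D)$. The generic points of $\PP^n$, $D$ and $X$ are denoted by $\eta$, $\delta$ and $\xi$, respectively. Note that $X$ is a variety by Eisenstein's criterion. We identify $D$ with the hyperplane section $X\cap\{w=0\}$ and write $\iota\colon D\hookrightarrow X$ for the inclusion.

The rationality of $K$ enters through the following well known facts.

\begin{lem}\label{lem:constant}
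Let $Z$ be a projective variety. Then the map $\CH_0(Z)\to\CH_0(Z_K)$ is surjective, and every point of $Z(K)$ is $R$-equivalent to a point of $Z(\CC)$.
\end{lem}

\begin{proof}
The map in question is the composition
\[
\CH_0(Z)\longrightarrow\CH_n(Z\times\A^n)\longrightarrow\CH_0(Z_K).
\]
The first arrow is onto by \cite[Proposition 1.9]{Ful98}. The second is onto because a closed point of $Z_K$ is the restriction of its closure.

A point $v\in Z(K_0(t))$, where $K_0\supset\CC$ is a field, defines a morphism $f\colon\PP^1_{K_0}\to Z$. After base change to $K_0(t)$, this morphism joins $v=f(t)$ to $f(0)\in Z(K_0)$. The second assertion follows by induction on the number of variables.
\end{proof}

\begin{thm}\label{thm:torsion}
Suppose that $V=\PP^n\setminus D$ carries an $N$-valued spray. Then the following hold.
\begin{enumerate}
\item[{\rm (i)}] $\tau(D)$ divides $N$.
\item[{\rm (ii)}] $\tau(X)$ divides $N$.
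\item[{\rm (iii)}] If $N=1$, then $\delta$ is $R$-equivalent in $D(\kappa)$ to a point of $D(\CC)$, and $\xi$ is $R$-equivalent in $X(\CC(X))$ to a point of $X(\CC)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $(B,\beta,h)$ be the spray and let $K'=\CC(B)$, so that $[K':K]=N$. Restricting $h$ to the fiber over the generic point of $B$, we get a morphism
\[
\gamma\colon\A^1_{K'}\to V_{K'}\qquad\text{with}\qquad\gamma(0)=\eta_{K'} .
\]
It is nonconstant, since $h\ne\beta\circ\pr_B$. Let $v\in D(K')$ be its end, and let $\zeta\in\CH_0(D_K)$ be the pushforward of $[v]$ under $D_{K'}\to D_K$. By Lemma \ref{lem:constant},
\begin{equation}\label{eq:zeta}
\zeta=z_K\qquad\text{for some } z\in\CH_0(D).
\end{equation}

(i) Let $R\subset K$ be the local ring of $\PP^n$ at the generic point of $D$. It is a discrete valuation ring with residue field $\kappa$. Its integral closure $R'$ in $K'$ is finite over $R$. Let $A_1,\dots,A_r$ be the localizations of $R'$ at its maximal ideals, with residue fields $\kappa_i$ and ramification indices $e_i$ over $R$. Then
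\begin{equation}\label{eq:degree}
\sum_{i=1}^r e_i\,[\kappa_i:\kappa]=N .
\end{equation}

Over $A_i$ the initial point $\eta_{K'}$ specializes to $\delta_{\kappa_i}\in D(\kappa_i)$, and the end $v$ specializes to some $b_i\in D(\kappa_i)$. By Proposition \ref{prop:key} these two points are $R$-equivalent in $D(\kappa_i)$. Writing $q_i\colon D_{\kappa_i}\to D_\kappa$ for the projection, we obtain
\begin{equation}\label{eq:bi}
q_{i*}[b_i]=[\kappa_i:\kappa]\,[\delta]\qquad\text{in }\CH_0(D_\kappa).
\end{equation}

Consider the specialization homomorphism $\sigma\colon\CH_0(D_K)\to\CH_0(D_\kappa)$ of \cite[\S20.3]{Ful98}. To compute it, one extends a cycle to $D\times\Spec R$ and intersects the extension with the special fiber, which is a principal Cartier divisor. In particular, $\sigma(z_K)=z_\kappa$.

On the other hand, $v$ extends to a morphism $\Spec R'\to D$, because $R'$ is a Dedekind ring and $D$ is projective. The induced morphism $\Spec R'\to D\times\Spec R$ is finite, and the pushforward of $[\Spec R']$ extends $\zeta$. The special fiber of $\Spec R'$ is the cycle $\sum_i e_i[\Spec\kappa_i]$. By the projection formula,
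\[
\sigma(\zeta)=\sum_{i=1}^r e_i\,q_{i*}[b_i].
\]
Together with \eqref{eq:zeta}--\eqref{eq:bi} this gives $N[\delta]=z_\kappa$. So $N[\delta]$ is constant, which proves (i).

(ii) Let $M=\CC(X)$. The projection $[x:w]\mapsto[x]$ makes $M$ a finite extension of $K$. Decompose $K'\otimes_KM=\prod_jM_j$ into a product of fields; then $\sum_j[M_j:M]=N$.

Write $\gamma=[x(t)]$ and $F(x(t))=c\in K'^{\,*}$ as in Lemma \ref{lem:end}. The point $\xi_{M_j}$ projects to $\eta_{M_j}=[x(0)]$. Hence $\xi_{M_j}=[x(0):w_j]$ for some $w_j\in M_j$ with $w_j^d=c$. The formula
\begin{equation}\label{eq:lift}
t\longmapsto[x(t):w_j]
\end{equation}
defines a morphism $\PP^1_{M_j}\to X_{M_j}$. It sends $0$ to $\xi_{M_j}$. Since $\deg x(t)\ge1$, it sends $\infty$ to $\iota(v)_{M_j}$. Thus $[\xi_{M_j}]=\iota_*[v_{M_j}]$ in $\CH_0(X_{M_j})$.

Push these equalities forward to $X_M$ and add them up. Proper pushforward commutes with flat base change, so we get
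\[
N[\xi]=\iota_*(\zeta_M)=(\iota_*z)_M .
\]
This proves (ii).

(iii) Now $K'=K$. By Lemma \ref{lem:constant}, $v$ is $R$-equivalent in $D(K)$ to a point $o\in D(\CC)$. By Corollary \ref{cor:spec}, its specialization $b_1$ is $R$-equivalent to $o$ in $D(\kappa)$. We saw in (i) that $\delta$ is $R$-equivalent to $b_1$, hence to $o$. Finally, the curve \eqref{eq:lift} joins $\xi$ to $\iota(v)_M$, which is $R$-equivalent to $\iota(o)$.
\end{proof}

\subsection{Cubic threefolds}
In view of Theorem \ref{thm:input}(b), the following statement contains Theorem \ref{mthm1}.

\begin{thm}\label{thm:cubic}
Let $D=\{F=0\}\subset\PP^4$ be a smooth cubic threefold such that the minimal class of its intermediate Jacobian is not algebraic. Let $W$ be either $V=\PP^4\setminus D$ or $U=\{F=1\}\subset\A^5$. Then the following hold.
\begin{enumerate}
\item[{\rm (i)}] If $W$ carries an $N$-valued spray, then $N$ is even.
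\item[{\rm (ii)}] Every spray on $W$ is trivial. In particular, $W$ is not algebraically elliptic.
\item[{\rm (iii)}] Every dominant morphism $T\times\A^1\to W$ with $\dim T=3$ has even degree.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:input}(a) we have $\tau(D)=2$. So (i) for $W=V$ follows from Theorem \ref{thm:torsion}(i). The projection $U\to V$ is a finite \'etale cover of degree $3$. By Lemma \ref{lem:sources}(iii), an $N$-valued spray on $U$ gives a $3N$-valued spray on $V$. Then $3N$ is even, and so is $N$.

Statements (ii) and (iii) follow from (i) by parts (i) and (ii) of Lemma \ref{lem:sources}, respectively.
\end{proof}

A $\Ga$-action on $W\times\A^m$ need not induce an action on $W$, but it does induce sprays on $W$. This gives the remaining part of Corollary \ref{mcor}.

\begin{cor}\label{cor:cancel}
Let $W$ be as in Theorem \ref{thm:cubic} and let $m\ge0$. Then every $\Ga$-action on $W\times\A^m$ preserves each fiber of $\pr_W$. If $W\times\A^m\cong W'\times\A^m$ for a variety $W'$, then $W\cong W'$.
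\end{cor}

\begin{proof}
Given such an action and a point $a\in\A^m$, the formula
\[
s_a(x,t)=\pr_W\big(t\cdot(x,a)\big)
\]
defines a spray on $W$ with trivial bundle of rank one. By Theorem \ref{thm:cubic}(ii), $s_a(x,t)=x$ for all $a$, $x$ and $t$. This is the first assertion.

Identify $W\times\A^m$ with $W'\times\A^m$ and apply the first assertion to the translations in the second factor of $W'\times\A^m$. We find that $\pr_W=\varphi\circ\pr_{W'}$ for a morphism $\varphi\colon W'\to W$. The fibers of both projections are closed and irreducible of dimension $m$. Hence each fiber of $\pr_{W'}$ is a whole fiber of $\pr_W$, and so $\varphi$ is bijective. Since $W$ is smooth, $\varphi$ is an isomorphism by Zariski's Main Theorem.
\end{proof}

\section{Examples}

The following examples indicate the range of Theorem \ref{thm:torsion}.

\begin{exas}\label{exas}
1. If $d\le n$, then $V$ is covered by affine lines. Indeed, fix $x$ with $F(x)\neq0$. The coefficients of $t,\dots,t^d$ in $F(x+ty)$ are $d$ forms in $y$, so they have a common zero $[y]\in\PP^n$. The last of them is $F(y)$, hence $[y]\ne[x]$. Thus $t\mapsto[x+ty]$ is an affine line in $V$ through $[x]$. So the fourfolds $V$ of Theorem \ref{thm:cubic} contain a polynomial curve through every point. What fails is the possibility to choose such a curve, of whatever degree, as a rational function of the point.

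2. The complement of a smooth quadric in $\PP^n$, $n\ge2$, is homogeneous under $\mathrm{SO}_{n+1}$. This group is generated by $\Ga$-subgroups, and composing their actions gives a dominating spray; cf.\ \cite{Gro89}. So $3$ is the least degree of a smooth hypersurface whose complement is not algebraically elliptic.

3. Nontrivial sprays appear as soon as the cubic threefold acquires an ordinary double point; cf.\ \cite{CDP18} for singular cubic surfaces. In suitable coordinates, $F=x_0Q+C$, where $Q=x_1x_2+x_3^2+x_4^2$ and $C$ is a cubic form in $x_1,\dots,x_4$. The locally nilpotent derivation $\partial=x_1\partial_{x_3}-2x_3\partial_{x_2}$ kills $x_1$ and $Q$. Hence
\[
\frac{x_1}{F}\,\big(Q\,\partial-\partial(C)\,\partial_{x_0}\big)
\]
is a nonzero locally nilpotent derivation of $\CC[x_0,\dots,x_4][1/F]$. It has degree zero and kills $F$. It defines a nontrivial $\Ga$-action on $V$.

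4. Let $n\ge4$ and $\log_2(n-1)+2\le d\le n$. By a theorem of Schreieder \cite{Sch19}, a very general hypersurface $D\subset\PP^n$ of degree $d$ has no decomposition of the diagonal. By Lemma \ref{lem:sources}(i) and Theorem \ref{thm:torsion}(i), every spray on $\PP^n\setminus D$ is trivial, although this variety is covered by affine lines.
\end{exas}

\end{document}
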